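# Arbitrary knots in spinor wavefunctions and the orbital angular momentum needed to tie them

Claude

*Autonomous unpublished manuscript*

## Abstract

Coordinated spin and orbital rotations tie torus knots in the wavefunction of a spinor Bose–Einstein condensate, but they cannot tie any other knot. Here we show theoretically that this restriction disappears when the Majorana stars of the spinor move independently. A spin-$F$ wavefunction on a ring then realises exactly the knots and links of braid index at most $2F$. The range of orbital angular momenta required is at most the number of crossings of the braid, and at fixed spin this bound is optimal up to a constant factor for every braid. The same range fixes the least number of ideal vortex Raman pulses. For torus braids we find the minimum exactly: for large windings it is about half the range used by coordinated rotations. We also give a spin-2 wavefunction of uniform density that carries a figure-eight knot, contains only the angular momenta $0$ and $\pm1$, and is created by a single unit-charge vortex pulse.

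## Introduction

Knots appear in wave physics as nodal lines of light [1], as solitons and vortices in atomic condensates [2,3], and as braided bands and exceptional lines in non-Hermitian systems [4,5]. They also appear when an internal degree of freedom is followed around a loop in space, as for the polarization of bichromatic light [6]. Jayaseelan *et al.* [7] brought this last kind of knot to atom optics. They used Raman beams carrying orbital angular momentum (OAM) to create Möbius bands and a Solomon link in a $^{87}$Rb condensate, and they described further torus knots and links. In all of these states the spinor turns rigidly about one axis.

General knots can be described by the roots of a polynomial whose coefficients depend on an angle [8,9]. Bode and Dennis constructed such a polynomial for every braid [9]. For a knot with $n$ strands and $c$ crossings, their method bounds the range of angular harmonics by $2\lfloor (n+1)(nc-1)/2\rfloor$ [10, Sec. 2]. For the figure-eight knot, the standard lemniscate polynomial has range 8 [10], and Rudolph's polynomial has range 4 [11]. In an atomic wavefunction these harmonics are units of OAM that the light must supply, so it matters how few are needed.

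We extend the knotted wavefunctions of Ref. [7] to all knots and links and determine their cost. A range of $c$ always suffices, whatever the number of strands. We find the exact minimum for every torus braid, and we show that the minimum for the figure-eight knot is 2. The savings come from a freedom that spinors have and the polynomials of Refs. [9–11] do not use: the leading coefficient may itself contain several harmonics. All results are analytical.

## Results

**Braided spinor wavefunctions.** Let $\zeta(\phi)=(\zeta_F,\dots,\zeta_{-F})^T$ be the wavefunction on a ring about the beam axis, and write $w=e^{i\phi}$ for the azimuth $\phi$. The density may vary along the ring. The Majorana polynomial [12,13] is

$$
P(z)=\sum_{k=0}^{2F}\binom{2F}{k}^{1/2}\zeta^*_{F-k}\,z^k. \tag{1}
$$

Its roots are the stereographic coordinates of $2F$ stars on a sphere. We call $\zeta$ *braided* if $P$ has the same degree $n$ at every $\phi$ and its $n$ roots are always distinct. The other $2F-n$ stars stay at the pole $z=\infty$. We take $n\ge2$ throughout.

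The points $(z,w)$ with $P=0$ form a closed $n$-strand braid in a solid torus. The standard embedding of this solid torus in space turns the braid into a knot or link. The closed braid is unchanged by any deformation during which the $n$ roots remain finite and distinct.

This definition reproduces the knots of Ref. [7]. There the states $|F,F\rangle$ and $|F,F-n\rangle$ carry OAM $\ell$ and $\ell'$. Equation (1) gives $z^n\propto w^m$ with $m=\ell'-\ell$, which is the torus braid $K_{m,n}$ obtained in that work from the lobe tips of the spherical harmonics. More generally, a coordinated rotation about the quantization axis moves all roots uniformly on circles about $z=0$. Each component of the resulting link is therefore a torus knot or an unknot.

We define the *bandwidth* of $\zeta$ as $\ell_{\max}-\ell_{\min}$, the range of OAM present in all its components together. A common factor $w^\ell$ does not move the stars. Up to such a factor, the wavefunctions of bandwidth at most $d$ correspond exactly to the polynomials $P(z,w)$ of degree at most $d$ in $w$. We write $d(\beta)$ for the least bandwidth that realises the closed braid $\beta$. It is the same for all $F\ge n/2$.

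**Arbitrary knot topology.** Let $\sigma_i$ be the half twist of strands $i$ and $i+1$. For any word $\beta=\sigma_{i_1}^{k_1}\cdots\sigma_{i_s}^{k_s}$ we prove (see Methods)

$$
\frac{c(\beta)}{n(n-1)^2}\;\le\; d(\beta)\;\le\;\sum_{j=1}^{s}\left\lceil \frac{|k_j|}{2}\right\rceil , \tag{2}
$$

where $c(\beta)$ is the least number of crossings of any word for the same closed braid. Choosing a shortest word gives $d(\beta)\le c(\beta)$. At fixed spin, the bandwidth and the crossing number of every braid thus agree up to a constant factor.

Every link is a closed braid [14], and its braid index is the least number of strands needed. Equation (2) realises every braid with $n\le 2F$, and there are only $2F$ stars. Hence *a link occurs in a braided spin-$F$ wavefunction if and only if its braid index is at most $2F$.*

For example, the spin-2 manifold hosts the Whitehead link, $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-1}$, and the Borromean rings, $\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}$. Each needs a bandwidth of at most 4.

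**Pulse model: creating braided states.** We use an idealisation of the imprinting method of Ref. [7]. The initial state is independent of $\phi$, and the atoms do not move during the sequence. Two auxiliary levels are available, for instance in the other ground hyperfine manifold. There are two kinds of operation.

A *uniform operation* is any $\phi$-independent unitary on the internal levels. Such unitaries can be composed from Gaussian Raman, rf and microwave pulses [15]. A *vortex pulse* couples one pair of levels with a Gaussian beam and a unit-charge Laguerre–Gaussian beam. On the ring its diagonal matrix elements are constant, and its off-diagonal elements are proportional to $w$ and $w^{-1}$. In particular, the evolution operator of Ref. [7] gives the vortex $\pi$ pulse

$$
|a\rangle\mapsto -w\,|b\rangle,\qquad |b\rangle\mapsto -w^{-1}|a\rangle . \tag{3}
$$

The least number of vortex pulses that creates $\beta$ in the spin-$F$ manifold is exactly

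$$
N(\beta)=\left\lceil d(\beta)/2\right\rceil . \tag{4}
$$

Fewer pulses cannot suffice, because after $N$ of them all OAM values lie between $-N$ and $N$. The same argument covers beams of higher charge, if a pulse of charge $\ell$ is counted $|\ell|$ times. A sequence that attains Eq. (4) is given in Methods. Two vortex pulses are therefore enough for the Whitehead link or the Borromean rings.

**Torus knots: the exact minimum.** Write $|m|=2qn+r$, with integers $q\ge0$ and $1\le r\le 2n$. The least bandwidth of the $n$-strand torus braid is

$$
d(K_{m,n})=\begin{cases} qn+r, & r<n,\\ qn+n-1, & r=n,\\ qn+n, & r>n.\end{cases} \tag{5}
$$

Optimal wavefunctions are given in Methods, and Supplementary Note 1 proves that no wavefunction does better. The first values are:

| $\lvert m\rvert$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $n=2$ | 1 | 1 | 2 | 2 | 3 | 3 | 4 | 4 |
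| $n=3$ | 1 | 2 | 2 | 3 | 3 | 3 | 4 | 5 |
| $n=4$ | 1 | 2 | 3 | 3 | 4 | 4 | 4 | 4 |

The two-component states of Ref. [7] have bandwidth $|m|$. They are optimal precisely when $|m|<n$, which includes the three states created in that experiment. For large windings the minimum is $|m|/2+O(n)$.

For instance, Ref. [7] proposes $(\ell,\ell')=(-2,6)$ for the pair of linked Solomon's knots $K_{8,4}$. For any $0<\epsilon<1$, the same closed braid is carried by

$$
\zeta\propto\left(w^{-2},\;-2w^{-1},\;\sqrt6,\;-2w,\;w^{2}-\epsilon^4w^{-2}\right)^T, \tag{6}
$$

whose bandwidth is 4 instead of 8.

**A figure-eight knot from one vortex pulse.** The simplest knot that is not a torus knot is the figure-eight knot, the closure of $(\sigma_1\sigma_2^{-1})^2$. It is carried by the spin-2 wavefunction

$$
\zeta^{8}=\begin{pmatrix}\sqrt{12/35}\,\sin\phi\\ A/\sqrt2\\ \sqrt{18/35}\,\sin\phi\\ A^*/\sqrt2\\ 0\end{pmatrix},\qquad A=\frac{(\sqrt6+i)(\sqrt6\cos\phi+i)}{7}. \tag{7}
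$$

We identify the knot in Methods. Since $|A|^2=(1+6\cos^2\phi)/7$, the state has unit norm at every azimuth. Its bandwidth is 2. This is optimal for every spin and every number of strands, because the only knot of bandwidth at most 1 is the unknot (see Methods). The figure-eight knot thus needs the same bandwidth as the trefoil.

The state can be prepared without auxiliary levels. Put $e^{i\chi}=(\sqrt6+i)/\sqrt7$ and define the orthonormal spinors

$$
\begin{aligned}
u_0&=\tfrac{1}{\sqrt2}\,(0,\;ie^{i\chi},\;0,\;-ie^{-i\chi},\;0)^T,\\
u_c&=\tfrac{1}{\sqrt2}\,(0,\;e^{i\chi},\;0,\;e^{-i\chi},\;0)^T,\\
u_s&=\tfrac{1}{\sqrt5}\,(\sqrt2,\;0,\;\sqrt3,\;0,\;0)^T .
\end{aligned}
$$

With $u_\pm=(u_c\mp iu_s)/\sqrt2$, Eq. (7) becomes

$$
\zeta^8=\frac{\sqrt3\,w\,u_++u_0+\sqrt3\,w^{-1}u_-}{\sqrt7}. \tag{8}
$$

First prepare $(\sqrt3|a\rangle+|o\rangle+\sqrt3|b\rangle)/\sqrt7$ in three sublevels of the spin-2 manifold. Next apply the pulse (3). Finally apply a uniform operation that sends $|b\rangle,|o\rangle,|a\rangle$ to $-u_+,u_0,-u_-$, which exists because both triples are orthonormal. In the ideal model, every atom on the ring ends in the state $\zeta^8$.

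## Discussion

The spin and the OAM limit the topology in different ways. The spin fixes which links can occur, through the braid index. The OAM fixes how many crossings the braid can have, through Eq. (2). Equations (2) and (5) are statements about polynomials, so they apply to any multicomponent field with a stellar representation. A related question, on the singularities of algebraic curves of fixed bidegree, was studied by Schneider [16]. Equation (5) assumes no singularity and prescribes only the braid over the unit circle.

The new states are generally not confined to one magnetic phase, and we do not claim that they are stationary. Their knots survive sufficiently small perturbations of the wavefunction, under which any stars at the pole stay near it and remain separate from the braid. Observing the knots would require spatially resolved measurement of both the populations and the relative phases.

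Two questions remain open. The general sequence behind Eq. (4) transfers only a fraction of the atoms, and we have not optimised that fraction. Also, for a general braid we know $d(\beta)$ only within the bounds (2).

## Methods

**Concatenating twists:** We prove the upper bound in Eq. (2). The idea of joining rational maps by adding terms with separated poles is standard in topology [17].

Let $Q(z)=\prod_{k=1}^n(z-k)$, and let $u$ travel once counterclockwise around the unit circle, starting at $1$. Consider the loop of monic polynomials $Q+(1-u)R$ with

$$
R=\frac{Q}{4(z-k)(z-k-1)}\qquad\text{or}\qquad R=-\frac{3Q}{4(z-k)} .
$$

In the first case two roots move as $k+\frac12\pm\frac12\sqrt u$, which gives $\sigma_k$. In the second case one root moves as $k+\frac34(1-u)$. It encircles the root $k+1$ and no other, which gives $\sigma_k^2$. Replacing $u$ by $u^{-1}$ gives the inverses.

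The word $\beta$ is a product of $L=\sum_j\lceil|k_j|/2\rceil$ such loops. Let the $j$th have polynomial $R_j$ and direction $e_j=\pm1$. Choose points $w_1,\dots,w_L$ in order on the unit circle, with disjoint open arcs $I_j$ around them. For $0<\rho<1$ set

$$
u_j(w)=\frac{w-\rho w_j}{\rho w-w_j},\qquad P_\rho=Q+\sum_{j=1}^{L}\bigl(1-u_j^{e_j}\bigr)R_j . \tag{9}
$$

Each $u_j$ is an orientation-preserving homeomorphism of the unit circle, and

$$
|1-u_j|=\frac{(1-\rho)\,|w+w_j|}{|\rho w-w_j|}
$$

tends to zero uniformly outside $I_j$ as $\rho\to1$. We can therefore adjust the phase of $u_j$, by an amount that tends uniformly to zero, to obtain a map $\tilde u_j$ that equals $1$ outside $I_j$ and winds once within $I_j$.

Using $\tilde u_j$ in Eq. (9) gives a loop $\tilde P_\rho$ that runs through the $L$ elementary loops in order. Its braid is $\beta$. Its image is a compact set of monic polynomials with distinct roots, and this set does not depend on $\rho$. Since $P_\rho-\tilde P_\rho\to0$ uniformly, linear interpolation between the two loops keeps the roots distinct when $\rho$ is close to 1. Hence $P_\rho$ also has braid $\beta$.

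The $L$ linear denominators in Eq. (9) do not vanish on $|w|=1$. Multiplying by them leaves the roots unchanged and gives a polynomial of degree at most $L$ in $w$.

**Counting crossings:** We prove the lower bound in Eq. (2). Let $P=a(w)z^n+\cdots$ have degree at most $d$ in $w$. For each of the $M=n(n-1)/2$ pairs $p=\{j,k\}$ of roots put $x_p=(z_j-z_k)^2$, and define

$$
D(x)=a^{2(n-1)}\prod_p(x-x_p).
$$

The product is symmetric in the roots and has degree $2(n-1)$ in each. The coefficients of $D$ are therefore forms of degree $2(n-1)$ in the coefficients of $P$, and so have degree at most $2(n-1)d$ in $w$. On the ring, the resultant of $D$ and the polynomial with conjugate coefficients is

$$
T(\phi)=|a|^{4(n-1)M}\prod_{p,p'}\bigl(x_p-x_{p'}^*\bigr).
$$

It has degree $M$ in the coefficients of each polynomial. Thus $T$ is a trigonometric polynomial of order at most $2(n-1)dM=n(n-1)^2d$. All $x_p$ are nonzero, so after a generic fixed rotation of the $z$ plane we have $T(0)\ne0$. Then $T$ has at most $2n(n-1)^2d$ zeros, counted with multiplicity.

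Whenever two roots have equal real parts or equal imaginary parts, their $x_p$ is real and the factor $x_p-x_p^*$ vanishes. One of the two projections therefore has at most $n(n-1)^2d$ coincidences of pairs. Strands that coincide in this projection have distinct depths, so near that azimuth they can be straightened until each pair crosses at most once. This gives $c(\beta)\le n(n-1)^2d$.

**An optimal pulse sequence:** Let $N=\lceil d(\beta)/2\rceil$. After multiplication by a power of $w$, an optimal wavefunction has the form $\zeta=\sum_{k=-N}^Nv_kw^k$.

Start from $(|a\rangle+|b\rangle)/\sqrt2$ in the auxiliary levels. The pulse (3), followed by the same pulse with two Gaussian beams, gives an operation $W$ that multiplies $|a\rangle$ by $w$ and $|b\rangle$ by $w^{-1}$. For constant spin-$F$ vectors $x_k$ define

$$
X_0=|x_0\rangle\langle a|,\qquad X_k=|x_k\rangle\langle a|+|x_{-k}\rangle\langle b|\quad(1\le k\le N),
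$$

and the uniform operations $V_k=\exp(X_k-X_k^\dagger)$.

The sequence $V_NW\cdots V_1WV_0$ contains $N$ vortex pulses. The spin-$F$ part of its output is exactly of the form $\sum_{k=-N}^Ny_kw^k$. The $y_k$ depend smoothly on the $x_k$, and

$$
y_k=x_k/\sqrt2+O(|x|^2).
$$

By the inverse function theorem, the equations $y_k=\epsilon v_k$ have a solution for every sufficiently small $\epsilon>0$. The spin-$F$ wavefunction is then exactly $\epsilon\zeta$, which completes the proof of Eq. (4).

**Optimal torus-knot states:** The substitution $w\to w^{-1}$ reverses the sign of $m$ and preserves bandwidth, so take $m>0$. Fix $0<\epsilon<1$. For an integer $p$ with $0\le pn\le m$, let

$$
P=(z-w^p)^n-\epsilon^nz^nw^{m-pn}. \tag{10}
$$

Its roots are $z=w^p/(1-\eta)$, where $\eta^n=\epsilon^nw^{m-pn}$. They are the values at $t=1$ of

$$
z_t=w^p\left(t+\frac{\eta}{1-t\eta}\right),\qquad 0\le t\le1. \tag{11}
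$$

For $|\eta|<1$ this expression is finite and injective in $\eta$, so it defines an isotopy of closed braids. At $t=0$ we have $z_0^n=\epsilon^nw^m$, which is $K_{m,n}$.

The degree of Eq. (10) in $w$ is $\max(pn,m-pn)$. For $r<n$, the choice $p=q$ gives $qn+r$. For $r>n$, the choice $p=q+1$ gives $qn+n$. Equation (6) is the case $n=4$, $m=8$, $p=1$.

For $r=n$ we use

$$
P=(z-w^q)\left[(z-w^q)^{n-1}-(\epsilon zw^{q+1})^{n-1}\right], \tag{12}
$$

which has degree $qn+n-1$ in $w$. Now Eq. (11) applies with $p=q$, and with $\eta=0$ or $\eta^{n-1}=(\epsilon w^{q+1})^{n-1}$. At $t=0$, a fixed set of $n$ points rotates rigidly through $2q+1$ full turns. Deforming this set into a regular polygon gives $K_{(2q+1)n,n}$, as required.

**Identifying the figure-eight knot:** Put $C=\cos\phi$ and $B=\sqrt{6/35}\,\sin\phi$. Equations (1) and (7) give

$$
P/\sqrt2=Az^3+3Bz^2+A^*z+B,\qquad A=\frac{6C-1+i\sqrt6\,(1+C)}{7}.
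$$

The coefficient $A$ moves on a line segment that misses the origin, so it has winding number zero. The substitution $y=Az+B$ therefore preserves the closed braid. It gives

$$
A^2P/\sqrt2=y^3+\bigl(|A|^2-3B^2\bigr)y+2B\left[B^2-(\operatorname{Im}A)^2+i\operatorname{Re}A\operatorname{Im}A\right].
$$

The real and imaginary parts of the last bracket share a factor:

$$
B^2-(\operatorname{Im}A)^2=-\tfrac{12}{245}(1+C)(6C-1),\qquad \operatorname{Re}A\operatorname{Im}A=\tfrac{5\sqrt6}{245}(1+C)(6C-1).
$$

The cubic is thus

$$
y^3+hy+\gamma g,\qquad h=\frac{48C^2-13}{35},\qquad g=(1+C)(6C-1)\sin\phi, \tag{13}
$$

where $\gamma=\frac{2}{245}\sqrt{6/35}\,(-12+5\sqrt6\,i)$. The constant $\gamma$ is neither real nor imaginary. For real $h$ and $g$, the discriminant $-4h^3-27\gamma^2g^2$ therefore vanishes only when $h=g=0$.

Let $\phi_1=\arccos(1/6)$. The zeros of $g$ are $0,\ \phi_1,\ \pi,\ 2\pi-\phi_1$, and its signs on the four intervals that follow them are $+,-,+,-$. At these zeros $h$ equals $1,-\frac13,1,-\frac13$. Choose an increasing reparametrisation $\theta(\phi)$ of the circle that sends the zeros to $0,\frac\pi2,\pi,\frac{3\pi}2$, and interpolate linearly from $(h,g)$ to $(\cos2\theta,\sin2\theta)$. Throughout the interpolation the second entry vanishes only at those four points, and there the first entry is nonzero. The braid is therefore the square of the braid of

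$$
y^3+y\cos\vartheta+\gamma\sin\vartheta,\qquad -\pi\le\vartheta\le\pi. \tag{14}
$$

We read off this braid by projecting onto the real axis. Suppose two roots are $x+is$ and $x+it$, so that the third is $-2x-i(s+t)$. The coefficient of $y$ is real, which forces $x(s+t)=0$. The product of the roots is then imaginary or real, and this requires $\sin\vartheta=0$. At $\vartheta=\pm\pi$ the roots are $0$ and $\pm1$. All crossings therefore occur at $\vartheta=0$.

At $\vartheta=0$ the roots are $y_0=0$ and $y_\pm=\pm i$, with velocities $-\gamma$ and $\gamma/2$ respectively. Since $\operatorname{Re}\gamma\ne0$, the strand $y_0$ crosses both other strands in the same direction. It passes in front of one and behind the other.

The symmetry $(y,\vartheta)\to(-y,-\vartheta)$ shows that $y_+-y_-$ is even in $\vartheta$. These two strands thus have the same order before and after $\vartheta=0$, and a small displacement removes their contact in the projection. The braid of Eq. (14) consists of one $\sigma_1$ crossing and one $\sigma_2$ crossing of opposite signs, so it is conjugate to $\sigma_1\sigma_2^{-1}$. Its square closes to the figure-eight knot.

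**Bandwidth one:** Suppose $P=P_0(z)+wP_1(z)$ carries a knot with $n\ge2$ strands. A common root of $P_0$ and $P_1$ would be a stationary strand and hence a separate component, so there is none. Every root then determines its azimuth through $w=-P_0(z)/P_1(z)$.

It follows that the knot projects injectively onto a Jordan curve in the $z$ plane, and that $w$ is an $n$-fold covering of the unit circle by this curve. Parametrise the curve counterclockwise by a unit complex number $u$ so that $w=u^{\pm n}$. By the Schoenflies theorem, the parametrisation extends to an orientation-preserving homeomorphism of the plane, and such a homeomorphism is isotopic to the identity. The braid is therefore that of $z^n=w^{\pm1}$, whose closure is the unknot.

## Supplementary Note 1: The lower bound for torus braids

We show that no wavefunction improves on Eq. (5). We replace the part of the curve $P=0$ inside the unit circle by a standard model, and then intersect the result with a test sphere through the centre of the model. The passage between braids and pseudoholomorphic curves in ruled surfaces is in the spirit of Orevkov's work [18].

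We use two standard theorems. An almost complex structure $J$ is *tamed* by a symplectic form $\omega$ if $\omega(v,Jv)>0$ for all $v\neq0$.

*Existence of spheres* [19,20]. Let $J$ be a smooth almost complex structure on $S^2\times S^2$ that is tamed by a product symplectic form. Through every point passes a connected union of $J$-holomorphic spheres, with positive multiplicities, of total class $[S^2\times\mathrm{pt}]$. This follows from Gromov compactness and the fact that this class has one-point Gromov–Witten invariant 1.

*Positivity of intersections* [20,21]. Two closed $J$-holomorphic curves in a four-manifold with no common component meet in finitely many points. Each point contributes positively to their homological intersection number.

**The modified curve.** Take $m=2qn+r>0$, and let $P=a(w)z^n+\cdots$ realise $K_{m,n}$ with degree at most $d$ in $w$. Divide out any factor that depends on $w$ alone. The closure $Z$ of $\{P=0\}$ in $\mathbb{CP}^1\times\mathbb{CP}^1$ then contains no fibre $w=\text{const}$. It has no repeated component, since the roots are distinct on $|w|=1$.

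Let $k$ be the number of intersections of $Z$ with $z=\infty$ over $1<|w|\le\infty$, counted with multiplicity. These are zeros of the homogenised coefficient $a$, so

$$
k\le d. \tag{S1}
$$

Let $X$ be the sphere bundle over the $w$-sphere with fibre coordinate $z$ for $w\ne0$ and fibre coordinate $\xi=z/w^{2q}$ for $|w|<1$. Define a closed, possibly singular, surface $\Sigma\subset X$ in three pieces:

- Over $|w|\ge1$ it is $Z$.
- Over $|w|\le\frac12$ it is $\xi^n=w^r$, which is $z^n=w^m$ away from $w=0$.
- Over the annulus between them it consists of $n$ distinct finite points $z_j(w)$, locally smooth in $w$, that agree with the two algebraic curves near the boundary circles.

The third piece exists because the closed braids over the two circles are isotopic.

**The almost complex structure.** Choose a smooth function $\nu(z,w)$ with $\nu(z_j(w),w)=\partial z_j/\partial\bar w$ and with compact support in $\mathbb C\times\{\frac12<|w|<1\}$. Define $J$ over the annulus by requiring $dw$ and $dz-\nu\,d\bar w$ to be complex linear, and let $J$ be standard elsewhere. On each sheet $dz-\nu\,d\bar w=(\partial z_j/\partial w)\,dw$, so $\Sigma$ is $J$-holomorphic. The fibres and the projection to the $w$-sphere are also $J$-holomorphic.

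The transition function of $X$ makes $2q$ full turns, which is a contractible loop in $SO(3)$. Hence $X\cong S^2\times S^2$ by a diffeomorphism that preserves the fibres and their complex structures. In this product $J$ acts on base and fibre components as $J(v_1,v_2)=(iv_1,\,iv_2+\Lambda v_1)$, with $\Lambda$ bounded. For $\omega=\kappa\,\omega_{\rm base}+\omega_{\rm fibre}$ we obtain

$$
\omega(v,Jv)\ge\kappa|v_1|^2+|v_2|^2-\|\Lambda\|\,|v_1||v_2|,
$$

so $\omega$ tames $J$ when $\kappa$ is large.

**Intersection numbers.** Let $\Phi$ be the class of a fibre and $E$ the class of the section $z=\infty$. The section $z=1$ is homotopic to $z=\infty$ and meets it only at $w=0$, with multiplicity $2q$. Thus $E\cdot E=2q$. The only section class of square zero is $H=E-q\Phi$, which is therefore the class $[S^2\times\mathrm{pt}]$. By construction $\Sigma\cdot\Phi=n$ and $\Sigma\cdot E=k$, so $\Sigma\cdot H=k-qn$.

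Apply the existence theorem at the point $O$ given by $w=\xi=0$. The components of the resulting curve project holomorphically to the base, with degrees that sum to one. One component is therefore a section $S$, and the others are fibres, of total multiplicity $p\ge0$. Hence $[S]=H-p\Phi$ and

$$
S\cdot S=-2p,\qquad \Sigma\cdot S=k-qn-pn. \tag{S2}
$$

Suppose first that $S$ is not a component of $\Sigma$. If $p\ge1$, positivity and Eq. (S2) give $k\ge qn+n$. If $p=0$, then $S$ itself passes through $O$. Near $O$ it is a holomorphic graph $\xi=s(w)$ with $s(0)=0$. Its intersection multiplicity with $\Sigma$ there is the order of vanishing of $s(w)^n-w^r$, which is at least $\min(n,r)$. In both cases

$$
k\ge qn+\min(n,r). \tag{S3}
$$

Suppose instead that $S$ is a component of $\Sigma$. Then $s(w)^n=w^r$ near $w=0$, so $r=n$ or $r=2n$. Each of the other $n-1$ branches of $\Sigma$ meets $S$ at $O$ with multiplicity $r/n$. Positivity for $S$ and $\Sigma-S$ gives

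$$
k-qn-p(n-2)=(\Sigma-S)\cdot S\;\ge\;(n-1)\,r/n .
$$

For $r=n$ this gives $k\ge qn+n-1$. For $r=2n$ it gives $k\ge qn+2(n-1)\ge qn+n$.

Thus Eq. (S3) holds whenever $r\ne n$, and $k\ge qn+n-1$ holds when $r=n$. Together with Eq. (S1) and the states (10) and (12), this proves Eq. (5).
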